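# Integral $q$-Howe dualities in types BCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two skew $q$-Howe dualities of Sartori and Tubbenhauer hold over every commutative ring, for every invertible $q$ and in every rank. We also determine the kernel of the Howe functor, which gives an integral presentation of the coideal intertwiners by ladder webs. The two symmetric dualities hold over a field in all ranks exactly when no quantum integer vanishes.

## 1. Introduction

Fix integers $n,k\geq 1$. We treat two cases in parallel: the orthogonal case (O), and the symplectic case (Sp), in which $n$ is even.

### 1.1. The framework

Let $(H,\mathfrak g_k)$ be $(O_n(\mathbb C),\mathfrak{so}_{2k})$ in case (O) and $(Sp_n(\mathbb C),\mathfrak{sp}_{2k})$ in case (Sp). By Howe's skew duality [Ho], $H$ and $\mathfrak g_k$ generate each other's centralizer on $\bigwedge(\mathbb C^n\otimes\mathbb C^k)$. There are two further dualities on the symmetric algebra, with $\mathfrak{so}_{2k}$ and $\mathfrak{sp}_{2k}$ interchanged.

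Sartori and Tubbenhauer [ST] quantized all four, using an extension of the webs of [CKM]. The Lie algebra becomes a quantum group, and $H$ becomes a coideal subalgebra of $U_q(\mathfrak{gl}_n)$. Their centralizer theorem is over $\mathbb C(q)$, and it excludes even $n$ in case (O).

Much more is now known for generic $q$. Wenzl [We] and Bodish–Motorin [BM] treat tensor powers of spinor modules. Bae–Kwon [BK] give explicit formulas and an orthosymplectic generalization. Salmasian–Savage–Shen [SSS] present the intertwiners of tensor modules.

Beyond the semisimple setting, we know of two cases:

- $q=1$, with characteristic different from $2$ in case (O) [AR, BT2]. See also [SSW] for integral Brauer webs at $q=1$.
- $n=2$ in case (Sp), where the coideal is quantum $\mathfrak{sl}_2$ [BT1].

In these cases tilting theory is available for both members of the pair. Here we settle the general case without a highest weight theory for the coideal.

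### 1.2. Main results and proof strategy

Let $\mathcal A=\mathbb Z[q,q^{-1}]$. Write $\mathbf U'$ for Bao–Wang's idempotented $\mathcal A$-form of the coideal subalgebra, and $\mathbf G_k$ for Lusztig's idempotented $\mathcal A$-form of $U_{-q}(\mathfrak g_k)$. Both act on
$$M_k=\bigoplus_{0\le a_1,\dots,a_k\le n}\Lambda^{a_1}\otimes\dots\otimes\Lambda^{a_k},$$
where $\Lambda^a$ is the $a$th quantum exterior power of the vector representation $V$ of $U_q(\mathfrak{gl}_n)$. The displayed summand is the $\mathbf G_k$-weight space of weight $(a_1-\frac n2,\dots,a_k-\frac n2)$. Let $\Omega_k$ be the set of these weights.

**Theorem A.** *Let $R$ be any commutative ring and $q\in R$ any unit. In both cases, and for all $n$ and $k$, the maps*
$$\mathbf U'_R\to \operatorname{End}_{\mathbf G_{k,R}}(M_{k,R})\qquad\text{and}\qquad \mathbf G_{k,R}\to\operatorname{End}_{\mathbf U'_R}(M_{k,R})$$
*are surjective.*

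This includes all roots of unity, characteristic $2$, and even $n$ in case (O). In categorical terms, the second surjection is the fullness of the Howe functor. The next theorem completes it to a presentation.

**Theorem B.** *Let $R$ and $q$ be as in Theorem A.*

(a) *The kernel of $\mathbf G_{k,R}\to\operatorname{End}_R(M_{k,R})$ is generated by the idempotents $1_\mu$ with $\mu\notin\Omega_k$. Thus the only relation to be added to those of $\mathbf G_k$ is that a ladder with a label outside $[0,n]$ vanishes.*

(b) *The $\mathbf U'_R$-linear maps between tensor products of exterior powers are spanned by composites of type A ladders with thick cups and caps placed at the left boundary.*

The symmetric dualities behave differently. Their precise formulation is in Section 5.5.

**Theorem C.** *Let $\Bbbk$ be a field and $q\in\Bbbk^\times$. In each of the two cases, the symmetric duality holds over $\Bbbk$ for all $n$ and $k$ if and only if $[r]\neq0$ in $\Bbbk$ for all $r\geq1$.*

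**The strategy.** We first work over a field. An integral Iwasawa decomposition shows that spaces of coideal intertwiners from Weyl-filtered to dually Weyl-filtered modules have their classical dimensions. This identifies the coideal invariants of $M_k$. Bending strands then gives the second surjection of Theorem A.

For the first surjection we enlarge $k$ to some $k'$ and construct a vector $v\in M_{k'}$ with two properties. It generates the same module under the coideal as under quantum $\mathfrak{gl}_n$. It can also be sent, by a coideal intertwiner, to every vector of $M_k$ in the same weight class. The first surjection then reduces to type A duality at the single vector $v$.

### 1.3. Some further remarks

**Remark 1.1.** In case (O), the idempotents of $\mathbf U'$ replace the diagonal sign matrices of $O_n$. Some such addition is needed even for odd $n$. The map $\sigma$ in the proof of Proposition 3.2 commutes with the usual coideal generators, but is not in the image of $\mathbf G_k$. The statement of [ST] for odd $n$ should therefore be read with $-1\in O_n$ adjoined.

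**Remark 1.2.** Several ingredients come from earlier work.

- The actions in Section 3.2 are of the kind used in [We, BK]. As in [BK], a sign in the quantum parameter replaces the signs of the exterior algebra.
- The $\imath$divided powers, and the triangularity argument of Lemma 4.1, are due to Bao–Wang [BW1, BW2].
- Proposition 4.2 is a relative of the good filtrations of Bao–Song [BS].
- Proposition 4.5 is an integral relative of results on the projective system of [BW1] and on integrable modules [Wa].
- Lemma 5.2 is an instance of Donkin's truncation to Levi subgroups [Don].

### 1.4. Conventions

Put $p=-q$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$. A subscript $R$ denotes base change, and $\Bbbk$ is always a field that is an $\mathcal A$-algebra. We use Lusztig's coproduct
$$E\mapsto E\otimes1+K\otimes E,\qquad F\mapsto 1\otimes F+F\otimes K^{-1}.$$
Modules are sums of their weight spaces, and $\mathbb 1$ is the trivial module. A highest weight vector is one killed by all positive divided powers of the raising operators. We write $\mathbf U$ and $\mathbf L_k$ for the idempotented $\mathcal A$-forms of $U_q(\mathfrak{gl}_n)$ and $U_p(\mathfrak{gl}_k)$.

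## 2. A reminder on tilting modules and type A

### 2.1. Tilting modules

Consider an idempotented Lusztig form of finite type. A *lattice* is a module with a finite $\mathcal A$-basis of weight vectors. Let $\Delta(\lambda)$ be the Weyl lattice, with highest weight vector $v_\lambda$. A *$\Delta$-lattice* is a lattice filtered by Weyl lattices, and a *$\nabla$-lattice* is the dual of a $\Delta$-lattice. Left and right duals are isomorphic, and we write $X^*$ for either.

We use the following standard facts; see [Lus, Chapters 27, 29 and 41], [Dot] and [AST].

**(T1)** Tensor products of $\Delta$-lattices are $\Delta$-lattices, and so are their restrictions to Levi subalgebras. In a tensor product of Weyl lattices, the product of the highest weight vectors generates a Weyl lattice, and the quotient is a $\Delta$-lattice. Minuscule Weyl lattices are also $\nabla$-lattices.

**(T2)** Over $\Bbbk$, the module $\Delta(\lambda)$ is the universal finite-dimensional module of highest weight $\lambda$. Tensor products of tilting modules are tilting. If $X$ has a Weyl filtration and $Y$ a dual Weyl filtration, then $\operatorname{Ext}^1(X,Y)=0$ and
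$$\dim\operatorname{Hom}(X,Y)=\sum_\lambda (X:\Delta(\lambda))\,(Y:\nabla(\lambda)).$$
A Weyl filtration can be arranged so that the factors indexed by a given upward closed set form a submodule.

**(T3)** Let $\pi$ be a finite saturated set of dominant weights and $W$ the Weyl group. The quotient $S(\pi)$ by the idempotents $1_\mu$ with $\mu\notin W\pi$ is $\mathcal A$-free of rank $\sum_{\mu\in\pi}(\operatorname{rk}\Delta(\mu))^2$. Over $\Bbbk$ it is quasi-hereditary, with the Weyl modules as standard modules. In particular, the sum of its indecomposable tilting modules is faithful.

**(T4)** Let $X$ be finite-dimensional, $\mu$ a weight and $w\in W$. Lusztig's symmetries provide an element of the algebra that acts as an isomorphism $X_\mu\to X_{w\mu}$.

### 2.2. Skew Howe duality in type A

We realize $M_k$ as the free $\mathcal A$-module on the $n\times k$ matrices $(a_{ij})$ with entries $0$ and $1$. The ones are called *particles*, and the zero matrix is denoted $\mathrm{vac}$.

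On a single column, $E_i$ moves a particle from row $i+1$ to row $i$, and $F_i$ moves it back. The coefficient is $1$, and an impossible move gives $0$. This is the $\mathbf U$-lattice $\Lambda=\bigoplus_a\Lambda^a$, a sum of minuscule lattices. We let $\mathbf U$ act on $M_k=\Lambda^{\otimes k}$ by the coproduct.

Similarly, $\mathbf L_k$ acts on a single row, with $e_j$ moving a particle from column $j$ to column $j+1$ and $f_j$ moving it back. It acts on $M_k$ as on the tensor product of the rows, ordered from top to bottom. Explicitly, the coefficients are as follows.

| Move | Coefficient |
|---|---|
| $E_i$ in column $j$ | $q^{\sum_{s<j}(a_{is}-a_{i+1,s})}$ |
| $F_i$ in column $j$ | $q^{-\sum_{s>j}(a_{is}-a_{i+1,s})}$ |
| $e_j$ in row $i$ | $p^{\sum_{t<i}(a_{t,j+1}-a_{tj})}$ |
| $f_j$ in row $i$ | $p^{-\sum_{t>i}(a_{t,j+1}-a_{tj})}$ |

For a partition $\lambda$ with at most $n$ parts, put $T_\lambda=\Lambda^{\lambda^T_1}\otimes\Lambda^{\lambda^T_2}\otimes\cdots$. This is a summand of $M_k$ when $\lambda_1\le k$. By (T1), it contains $\Delta(\lambda)$ with a $\Delta$-lattice as quotient.

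The next result is well known. We include a proof for our conventions.

**Proposition 2.1.** *The actions of $\mathbf U$ and $\mathbf L_k$ on $M_k$ commute. Over any field they generate each other's centralizer.*

*Proof.* To compare $E_i,F_i$ with $e_j,f_j$, consider the block in rows $i,i+1$ and columns $j,j+1$. A move outside this block commutes with the moves of the other family, coefficients included. So we may assume $n=k=2$.

With one or three particles all coefficients are $1$, and the moves commute. For two particles, let $d$ and $d'$ be the diagonal and antidiagonal matrices. The operators $E,F$ send full rows to multiples of $d+q^{-1}d'$, which is killed by $e,f$. The operators $e,f$ send full columns to multiples of $d+pd'$, which is killed by $E,F$. Hence all mixed products vanish on matrices with two particles.

Now work over $\Bbbk$. Let $\pi$ be the set of dominant $\mathfrak{gl}_k$-weights with entries in $[0,n]$. Each $\mu\in\pi$ is the highest weight of a tensor product of $n$ exterior powers. So $M_k$ contains every indecomposable tilting $S(\pi)$-module as a summand. By (T3), the image of $\mathbf L_k$ has dimension $\sum_{\mu\in\pi}(\dim\Delta(\mu))^2$. By (T2) and the dual Cauchy identity, this equals $\dim\operatorname{End}_{\mathbf U}(M_k)$. Interchanging rows and columns gives the other statement. ∎

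## 3. The coideal subalgebras and their Howe duals

### 3.1. An integral form

In case (O), call all nodes $1\le i<n$ *white*, and set
$$\Sigma=2\mathbb Z^n,\qquad B_i=F_i+q^{-1}E_iK_i^{-1}.$$

In case (Sp), call the even nodes *white* and the odd nodes *black*. Set $\Sigma=\{\lambda\in\mathbb Z^n\mid\lambda_{2t-1}=\lambda_{2t}\text{ for all }t\}$. For white $i$, set $B_i=F_i-qZ_iK_i^{-1}$, where
$$Z_i=E_{i-1}E_{i+1}E_i-q^{-1}E_{i-1}E_iE_{i+1}-q^{-1}E_{i+1}E_iE_{i-1}+q^{-2}E_iE_{i-1}E_{i+1}.$$

The $B_i$, together with $E_j,F_j,K_j^{\pm1}$ for black $j$, generate a right coideal subalgebra of $U_q(\mathfrak{gl}_n)$. For $\zeta\in\mathbb Z^n/\Sigma$, put $1_\zeta=\sum_{\lambda\in\zeta}1_\lambda$. Following [BW1], let $\mathbf U'$ consist of those finite sums $u=\sum_\zeta u_\zeta1_\zeta$, with $u_\zeta$ in the coideal, such that $u1_\lambda\in\mathbf U$ for all $\lambda$.

Let $\mathbf U_\bullet\subset\mathbf U'$ be generated by the $1_\zeta$ and by the $E_j^{(r)}1_\zeta$ and $F_j^{(r)}1_\zeta$ for black $j$. We write $\operatorname{Hom}'$ and $\operatorname{Hom}_\bullet$ for maps commuting with $\mathbf U'$ and $\mathbf U_\bullet$, respectively.

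Up to reversing the order of tensor factors, these coideals are conjugate to those of [ST] under the diagonal torus. In case (O) the conjugation uses a square root of $-q$.

We need one theorem about $\mathbf U'$, namely [BW2, Theorem 5.1]. For each white $i$, each $r\ge1$ and each $\zeta$, there is an element $B^{(r)}_{i,\zeta}\in\mathbf U'1_\zeta$ with
$$B^{(r)}_{i,\zeta}1_\lambda\in F_i^{(r)}1_\lambda+\sum_{a<r}F_i^{(a)}\mathbf U^+1_\lambda\qquad(\lambda\in\zeta).\tag{3.1}$$
Here $\mathbf U^+$ is generated by the divided powers of all the $E$'s.

**Lemma 3.1.** *Let $X,Y$ be $\mathbf U_R$-modules and let $Z$ be the base change of a lattice. If $f\in\operatorname{Hom}'(X,Y)$, then $f\otimes1_Z$ is $\mathbf U'$-linear. Consequently, evaluation and coevaluation give*
$$\operatorname{Hom}'(X\otimes Z,Y)\cong\operatorname{Hom}'(X,Y\otimes Z^*).$$
*The same holds for $\operatorname{Hom}_\bullet$.*

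*Proof.* Choose a weight basis $(z_b)$ of the lattice, and let $u\in\mathbf U'$. Over $\mathbb Q(q)$, the coideal property gives elements $u_{ab}$ of the idempotented coideal with
$$u(x\otimes z_b)=\sum_a u_{ab}x\otimes z_a.$$
Taking $x=1_\lambda\in\mathbf U$ shows that $u_{ab}\in\mathbf U'$. The formula therefore holds in all modules after any base change, which proves the first claim. Evaluation and coevaluation are $\mathbf U$-linear, so the usual adjunction follows. For $\mathbf U_\bullet$, use the coproduct formulas for divided powers. ∎

### 3.2. The commuting actions

Choose for $\mathfrak g_k$ the simple roots $\beta_j=\delta_{j+1}-\delta_j$ for $1\le j<k$, together with $\beta_0=\delta_1+\delta_2$ in case (O) and $\beta_0=2\delta_1$ in case (Sp). For $\mathfrak{so}_2$ there is no $\beta_0$. We extend the action of $\mathbf L_k$ to $\mathbf G_k$, shifting weights by $-\frac n2$.

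**Case (O).** On a single row, let $e_0$ fill the first two places if both are empty, and let $f_0$ reverse this. Both act by zero otherwise. The result is the sum $S$ of the two half-spin lattices, and we put $M_k=S^{\otimes n}$.

**Case (Sp).** On the $\mathbf L_k$-module $N$ of matrices with two rows, let $e_0$ fill the first column if it is empty, and let $f_0$ reverse this. Both act by zero otherwise.

The relations of $\mathbf G_k$ hold on $N$. The commutator $[e_0,f_0]$ acts by $-1,0,1$ when the first column has $0,1,2$ particles. The products $e_0f_1$, $f_1e_0$, $f_0e_1$ and $e_1f_0$ vanish. The operators with $j\ge2$ involve other columns. Each monomial in a Serre relation between nodes $0$ and $1$ changes a column sum by $3$, and so vanishes. Finally $e_0^2=f_0^2=0$, so divided powers preserve $N$. We put $M_k=N^{\otimes n/2}$.

**Proposition 3.2.** *The actions of $\mathbf U'$ and $\mathbf G_k$ on $M_k$ commute.*

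*Proof.* We may work over $\mathbb Q(q)$. By Proposition 2.1, only $e_0$ and $f_0$ need checking. They change $\mathbf U$-weights by elements of $\Sigma$, so they commute with the $1_\zeta$.

In case (O), let $\sigma$ interchange zeros and ones in the first column. Then $e_0=\sigma e_1\sigma$ and $f_0=\sigma f_1\sigma$. On rows $i,i+1$ of one column, $B_i$ interchanges $10$ and $01$ and kills $00$ and $11$. So it commutes with $\sigma$ on $\Lambda$. Its coproduct is $B_i\otimes K_i^{-1}+1\otimes B_i$, so it commutes with $\sigma$ on $M_k$.

In case (Sp), $e_0$ and $f_0$ involve only the first column, so Lemma 3.1 allows us to take $k=1$. They clearly commute with the black generators. The operator $B_i$ involves rows $i-1,\dots,i+2$ and preserves the number of particles in them. We may therefore take $n=4$. The nonzero values of $B_2$ are
$$\begin{gathered}0100\mapsto0010,\quad0001\mapsto1000,\quad0111\mapsto1110,\quad1101\mapsto1011,\\ 1100\mapsto1010,\quad0011\mapsto-q^2\,1010,\quad0101\mapsto0011-q^{-2}\,1100.\end{gathered}$$

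Between degrees $1$ and $3$, the operators $e_0,f_0$ are the mutually inverse bijections
$$0100\leftrightarrow0111,\quad0010\leftrightarrow1110,\quad0001\leftrightarrow1101,\quad1000\leftrightarrow1011,$$
which intertwine $B_2$. Both $e_0(0000)$ and $f_0(1111)$ equal $1100+q^{-2}\,0011$, which is killed by $B_2$. On degree $2$, both $e_0$ and $f_0$ are given by the functional with nonzero values $0011\mapsto1$ and $1100\mapsto q^2$. This functional kills the image of $B_2$. ∎

### 3.3. The tilting property

Let $\pi_k$ be the set of dominant weights in $\Omega_k$. It is saturated, and $W\pi_k=\Omega_k$. The module $M_k$ has the character of $\bigwedge(\mathbb C^n\otimes\mathbb C^k)$. We use two classical facts [Ho].

**(C1)** We have $\bigwedge(\mathbb C^n\otimes\mathbb C^k)\cong\bigoplus_{\mu\in\pi_k}L_H(\mu)\otimes L(\mu)$. Here $L(\mu)$ is the simple $\mathfrak g_k$-module of highest weight $\mu$, and the $L_H(\mu)$ are pairwise non-isomorphic simple $H$-modules. The $H$-invariants form the simple module generated by $1$.

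**(C2)** The simple $GL_n(\mathbb C)$-module of highest weight $\nu$ has a one-dimensional space of $H$-invariants if $\nu\in\Sigma$, and no nonzero invariants otherwise.

**Lemma 3.3.** *Over any field, $M_k$ is a tilting $\mathbf G_k$-module, and*
$$\dim\mathbf G_k\mathrm{vac}=\dim\textstyle\bigwedge(\mathbb C^n\otimes\mathbb C^k)^H.$$

*Proof.* In case (O), $M_k$ is tilting because the half-spin modules are minuscule. In case (Sp) it suffices to treat $N$, that is, $n=2$ (compare [BT1]).

The form for which the matrices are orthonormal is contravariant for the anti-involution of [Lus, 19.1.1]. Indeed, this holds on root strings with at most two elements, and the anti-involution is compatible with the coproduct. Hence $N$ is contravariantly self-dual, and we only need a Weyl filtration.

Let $P^a\subset N$ be the space of highest weight vectors of weight $a$ for the commuting quantum $\mathfrak{sl}_2$. Since $N$ is tilting for $\mathfrak{sl}_2$, its filtration by the largest $\mathfrak{sl}_2$-submodules with weights at most $a$ has layers $\nabla(a)\otimes P^a$. This filtration is $\mathbf G_k$-stable. It remains to show that $P^a$ is a Weyl module.

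By (T2), $P^a$ has its classical character. This is the simple $\mathfrak{sp}_{2k}$-character whose extremal weights have $a$ entries $0$ and $k-a$ entries $\pm1$. Moreover,
$$P^a=\bigoplus_\lambda\operatorname{Hom}_{\mathbf U}(\Delta(\lambda),N),\qquad \lambda=(r+a,r),\quad 0\le r\le k-a.$$
Every map $\Delta(\lambda)\to N$ extends to the summand $T_\lambda$ of $N$, by (T2). By Proposition 2.1, the term indexed by $\lambda$ is therefore $\mathbf L_kv_\lambda$. The $\mathbf G_k$-weight of $v_\lambda$ is $(1^r,0^a,(-1)^{k-a-r})$, which is extremal.

By (T4), $P^a$ is thus generated by its highest weight vector. It is a quotient of a Weyl module of the same dimension, hence is that Weyl module.

Finally, in both cases the weight of $\mathrm{vac}$ has multiplicity one and maximal length in $\Omega_k$. By (T2), $\mathrm{vac}$ is an extremal vector of a Weyl submodule of $M_k$. Its dimension is given by (C1). ∎

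## 4. Intertwiners of the coideal subalgebras

In this section, modules and algebras are specialized to a fixed field $\Bbbk$ without change of notation.

### 4.1. An Iwasawa decomposition

**Lemma 4.1.** *Let $v$ be a weight vector in a $\mathbf U$-module. Suppose that $E_i^{(r)}$ kills $\mathbf U_\bullet v$ for all white $i$ and all $r>0$. Then $\mathbf Uv=\mathbf U'v$.*

*Proof.* The space $\mathbf U_\bullet v$ is $\mathbf U^+$-stable, so $\mathbf Uv=\mathbf U^-\mathbf U_\bullet v$. Grade $\mathbf Uv$ by *depth*, the number of white simple roots subtracted from the weight of $v$. The part of depth $0$ is $\mathbf U_\bullet v\subset\mathbf U'v$.

The part of depth $d>0$ is generated over $\mathbf U_\bullet$ by vectors $F_i^{(r)}y$, where $i$ is white, $r>0$, and $y$ is a weight vector of depth $d-r$. By (3.1), such a vector differs from some $B_{i,\zeta}^{(r)}y$ by terms of depth less than $d$. Induction on $d$ finishes the proof. ∎

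### 4.2. A dimension formula

**Proposition 4.2.** *Let $X$ come from a $\Delta$-lattice and $Y$ from a $\nabla$-lattice for $\mathbf U$. Then*
$$\dim\operatorname{Hom}'(X,Y)=\sum_{\nu\in\Sigma}(X\otimes Y^*:\Delta(\nu)).\tag{4.1}$$
*By (C2), this is the dimension of the corresponding classical space of $H$-intertwiners.*

*Proof.* By Lemma 3.1 and (T1), we may assume $Y=\mathbb 1$.

By Lemma 4.1, $\Delta(\nu)=\mathbf U'v_\nu$. An intertwiner $\Delta(\nu)\to\mathbb 1$ is therefore determined by its value on $v_\nu$. That value is zero unless $\nu\in\Sigma$, because the intertwiner commutes with the $1_\zeta$. Left exactness of $\operatorname{Hom}'(-,\mathbb 1)$ gives the inequality $\le$ in (4.1).

The intertwiners are the solutions of a linear system with coefficients in $\mathcal A$. Their dimension over $\Bbbk$ is thus at least their dimension over $\mathbb Q(q)$. Over $\mathbb Q(q)$ the $\mathbf U$-modules are semisimple, so it suffices to prove equality there for each $\Delta(\nu)$.

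By Proposition 3.2,
$$\mathbf G_k\mathrm{vac}\subset\operatorname{Hom}'(\mathbb 1,M_k)\cong\operatorname{Hom}'(M_k^*,\mathbb 1).\tag{4.2}$$
By Lemma 3.3, the left side already has the dimension of our upper bound for $M_k^*$. Equality therefore holds for every constituent of $M_k^*$. As $k$ varies, these are all the $\Delta(\nu)$ with non-positive entries.

Finally, tensoring with $(\Lambda^n)^{\otimes2}$ does not change the $\mathbf U'$-action, and it adds $(2,\dots,2)\in\Sigma$ to $\nu$. This covers all $\nu$. ∎

**Corollary 4.3.**

(a) *We have $\operatorname{Hom}'(\mathbb 1,M_k)=\mathbf G_k\mathrm{vac}$.*

(b) *Let $X\subset T$ come from $\Delta$-lattices whose quotient is a $\Delta$-lattice, and let $Y$ come from a $\nabla$-lattice. Then restriction $\operatorname{Hom}'(T,Y)\to\operatorname{Hom}'(X,Y)$ is surjective.*

*Proof.* For (a), both sides of the inclusion (4.2) have the same dimension over $\Bbbk$. For (b), use left exactness and the additivity of (4.1). ∎

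### 4.3. Universal vectors

Let $\Delta_\bullet(\lambda)=\mathbf U_\bullet v_\lambda\subset\Delta(\lambda)$. This is the Weyl module for the Levi subalgebra of the black nodes. It is a direct summand of $\Delta(\lambda)$ over that subalgebra. Write $h_i$ for the simple coroots of $\mathfrak{gl}_n$.

**Lemma 4.4.** *Let $Z$ come from a $\nabla$-lattice. Let $\lambda$ be dominant with $\langle h_i,\lambda+\eta\rangle\ge0$ for all white $i$ and all weights $\eta$ of $Z^*$. Then restriction is a bijection*
$$\operatorname{Hom}'(\Delta(\lambda),Z)\to\operatorname{Hom}_\bullet(\Delta_\bullet(\lambda),Z).$$

*Proof.* It is injective by Lemma 4.1. Let $c_\nu$ be the multiplicity of $\Delta_\bullet(\nu)$ in a Weyl filtration of $\Delta_\bullet(\lambda)\otimes Z^*$ over the Levi subalgebra. The upper bound argument of Proposition 4.2, applied to $\mathbf U_\bullet$, shows that the target has dimension at most $\sum_{\nu\in\Sigma}c_\nu$.

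Let $\chi$ denote Weyl characters of $\mathfrak{gl}_n$. Apply Brauer's formula for tensor products to $\mathfrak{gl}_n$ and to the Levi subalgebra, and straighten both expressions by the Weyl group of the Levi. This gives
$$\chi(\lambda)\operatorname{ch}Z^*=\sum_\nu c_\nu\chi(\nu).$$
If $c_\nu\ne0$, then $\nu=\lambda+\eta$ for a weight $\eta$ of $Z^*$, and $\nu$ is dominant at the black nodes. By hypothesis it is then dominant. So $c_\nu=(\Delta(\lambda)\otimes Z^*:\Delta(\nu))$. By (4.1), the source has dimension $\sum_{\nu\in\Sigma}c_\nu$. ∎

**Proposition 4.5.** *For every $k$ and $\zeta$, there are $k'\ge k$ and $v\in1_\zeta M_{k'}$ such that:*

(a) $\mathbf Uv=\mathbf U'v$;

(b) *every $y\in1_\zeta M_k$ equals $f(v)$ for some $f\in\operatorname{Hom}'(M_{k'},M_k)$.*

*Proof.* In case (O), put $\mu=0$. In case (Sp), choose a partition $\mu$ with
$$\langle h_j,\mu\rangle\ge k\quad\text{and}\quad\langle h_j,\mu+\zeta\rangle\ge k\qquad\text{for all black }j.$$
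Let $w$ be the lowest weight vector of $\Delta_\bullet(\mu)$.

Choose a partition $\lambda$ such that $v=v_\lambda\otimes w$ has weight in $\zeta$ and Lemma 4.4 applies to $Z=M_k\otimes\Delta(\mu)^*$. This is possible because adding elements of $\Sigma$ makes the white coordinates of $\lambda$ arbitrarily large. For large $k'$ we have
$$v\in\Delta(\lambda)\otimes\Delta(\mu)\subset T_\lambda\otimes T_\mu\subset M_{k'},$$
where the last inclusion is that of a direct summand.

The space $\mathbf U_\bullet v$ lies in $\Delta_\bullet(\lambda)\otimes\Delta_\bullet(\mu)$, which is killed by the white $E_i^{(r)}$. So (a) follows from Lemma 4.1.

For (b), we first find a $\mathbf U_\bullet$-linear map
$$g\colon\Delta_\bullet(\lambda)\otimes\Delta_\bullet(\mu)\to M_k,\qquad g(v)=y.$$
In case (O) the source is a line, and this is clear.

In case (Sp), use the following presentation for quantum $\mathfrak{sl}_2$ [Lus, §23.3]. The module $\Delta(a)\otimes\Delta(b)$ is generated by the product of a highest and a lowest weight vector. Its defining relations say that this vector has weight $a-b$ and is killed by $F^{(r)}$ for $r>a$ and by $E^{(s)}$ for $s>b$. Indeed, the module with these relations is spanned by the $(a+1)(b+1)$ monomials $F^{(r)}E^{(s)}$ with $r\le a$ and $s\le b$. At each black node we have $a,b\ge k$, and divided powers of order greater than $k$ kill $M_k$. So $g$ exists.

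Extend $g$ to $\Delta_\bullet(\lambda)\otimes\Delta(\mu)$, using that $\Delta_\bullet(\mu)$ is a summand. Its adjoint lies in $\operatorname{Hom}_\bullet(\Delta_\bullet(\lambda),Z)$, and extends to $\operatorname{Hom}'(\Delta(\lambda),Z)$ by Lemma 4.4. Taking the adjoint again gives a $\mathbf U'$-linear map $\Delta(\lambda)\otimes\Delta(\mu)\to M_k$ sending $v$ to $y$. By (T1) and Corollary 4.3(b), it extends to $T_\lambda\otimes T_\mu$, and hence to $M_{k'}$. ∎

## 5. Main results

In Sections 5.1–5.3 we continue to work over $\Bbbk$. Let $\mathcal I_k$ be the image of $\mathbf G_k$ in $\operatorname{End}(M_k)$.

### 5.1. Changing the number of columns

For $k'\geq k$, embed $M_k$ in $M_{k'}$ by adding empty columns on the right. Let $\varepsilon$ be the projection onto $M_k$ along the other $\mathbf G_{k'}$-weight spaces.

**Lemma 5.1.** *We have $\varepsilon\mathcal I_{k'}\varepsilon=\mathcal I_k$.*

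*Proof.* Call a node $j$ *inner* if $e_j,f_j$ involve only the first $k$ columns. Inner generators commute with $\varepsilon$ and restrict to the generators of $\mathcal I_k$. For every other node and every $r>0$, we have $f_j^{(r)}\varepsilon=0$ and $\varepsilon e_j^{(r)}=0$.

By the triangular decomposition, $\mathcal I_{k'}$ is spanned by products $u^+u^-1_\mu$. Here $u^+$ is a monomial in the $e_j^{(r)}$ and $u^-$ is a monomial in the $f_j^{(r)}$. After multiplication by $\varepsilon$ on both sides, only monomials in inner generators survive. ∎

**Lemma 5.2.** *Restriction $\operatorname{End}_{\mathbf G_{k'}}(M_{k'})\to\operatorname{End}_{\mathbf G_k}(M_k)$ is surjective.*

*Proof.* The functional $\phi(\mu)=\sum_{j>k}\mu_j$ is non-negative on simple roots. The subspace $M_k$ is the sum of the weight spaces of $M_{k'}$ on which $\phi$ is minimal.

Let $\Gamma\subset\pi_{k'}$ consist of those $\lambda$ for which the lowest weight of $\Delta(\lambda)$ attains this minimum. It is upward closed in $\pi_{k'}$. By Lemma 3.3 and (T2), the Weyl factors indexed by $\Gamma$ form a submodule $Q\subset M_{k'}$ with Weyl-filtered quotient. This submodule contains $M_k$. It is generated by $M_k$, because each factor is generated by its lowest weight vector.

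Consider the restriction maps
$$\operatorname{End}_{\mathbf G_{k'}}(M_{k'})\to\operatorname{Hom}_{\mathbf G_{k'}}(Q,M_{k'})\to\operatorname{End}_{\mathbf G_k}(M_k).$$
The first is surjective by (T2). The second is injective because $M_k$ generates $Q$.

By (T2), the dimensions of the last two spaces can be computed classically. The $\phi$-minimal parts of the $L(\lambda)$, for $\lambda\in\Gamma$, are pairwise non-isomorphic simple $\mathfrak g_k$-modules. Both dimensions therefore equal $\sum_{\lambda\in\Gamma}(M_{k'}:\Delta(\lambda))^2$. ∎

### 5.2. The centralizer of the coideal

**Proposition 5.3.** *We have $\operatorname{End}'(M_k)=\mathcal I_k$.*

*Proof.* By Lemma 5.1 we may assume that $k$ is even. Let $X=\Lambda^{a_1}\otimes\dots\otimes\Lambda^{a_k}$ and $Y$ be two weight spaces of $M_k$. Put
$$D=(\Lambda^n)^{\otimes k},\qquad \overline X=\Lambda^{n-a_k}\otimes\dots\otimes\Lambda^{n-a_1}\cong D\otimes X^*.$$
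Let $\mathrm{ev}\colon\overline X\otimes X\to D$ be the evaluation map. By Lemma 3.1, every element of $\operatorname{Hom}'(X,Y\otimes D)$ has the form
$$(1_Y\otimes\mathrm{ev})\circ(g\otimes1_X),\qquad g\in\operatorname{Hom}'(\mathbb 1,Y\otimes\overline X).$$

We regard these maps as operators on $M_{3k}$. By Corollary 4.3(a), $g(1)=u\,\mathrm{vac}$ for some $u\in\mathbf G_{2k}$. Hence $g\otimes1_X$ first shifts $X$ by $2k$ columns to the right, and then applies $u$ to the first $2k$ columns. The shift and $1_Y\otimes\mathrm{ev}$ are $\mathbf U$-linear, so they lie in $\mathcal I_{3k}$ by Proposition 2.1. Thus
$$\operatorname{Hom}'(X,Y\otimes D)\subset\mathcal I_{3k}.$$

The $\mathbf G_{3k}$-weights of $Y\otimes D$ and $Y$ differ by $k$ sign changes. They are conjugate under the Weyl group because $k$ is even. By (T4), $\mathcal I_{3k}$ contains an isomorphism $Y\otimes D\to Y$, which is $\mathbf U'$-linear by Proposition 3.2. Therefore $\operatorname{Hom}'(X,Y)\subset\varepsilon\mathcal I_{3k}\varepsilon=\mathcal I_k$. ∎

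### 5.3. The centralizer of the quantum group

**Proposition 5.4.** *The map $\mathbf U'\to\operatorname{End}_{\mathbf G_k}(M_k)$ is surjective.*

*Proof.* Let $x\in\operatorname{End}_{\mathbf G_k}(M_k)$. Since $x$ is a finite sum of the operators $x1_\zeta$, it suffices to realize each of these. Fix $\zeta$, and take $k'$ and $v$ from Proposition 4.5. By Lemma 5.2, $x$ extends to some $x'\in\operatorname{End}_{\mathbf G_{k'}}(M_{k'})$.

The operator $x'$ commutes with $\mathbf L_{k'}$. Propositions 2.1 and 4.5(a) thus give
$$x'v\in\mathbf Uv=\mathbf U'v.$$
Choose $u\in\mathbf U'1_\zeta$ with $x'v=uv$.

Let $y\in1_\zeta M_k$. By Proposition 4.5(b), $y=f(v)$ for some $\mathbf U'$-linear map $f\colon M_{k'}\to M_k\subset M_{k'}$. By Proposition 5.3, $f\in\mathcal I_{k'}$, so $f$ commutes with $x'$. Hence
$$xy=x'fv=fx'v=fuv=uy.$$
Thus $u$ acts on $M_k$ as $x1_\zeta$. ∎

### 5.4. Arbitrary rings, and the presentation

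**Lemma 5.5.** *Let $C_2\to C_1\to C_0$ be a complex of finitely generated free $\mathcal A$-modules. If it is exact after base change to every field, then it is exact after every base change.*

*Proof.* Localize at a prime of $\mathcal A$. Split off contractible summands until all matrix entries lie in the maximal ideal. Exactness over the residue field forces the remaining middle term to vanish. So the complex is locally split exact in the middle, and this property survives base change. ∎

*Proof of Theorem A.* Let $\mathcal E=\operatorname{End}_{\mathcal A}(M_k)$. The images of our two algebras in $\mathcal E$ are finitely generated $\mathcal A$-modules. Choose spanning sets $x_1,\dots,x_r$ for one and $y_1,\dots,y_s$ for the other. Consider the complex
$$\mathcal A^r\to\mathcal E\to\mathcal E^s,$$
where the first map is given by the $x_i$ and the second is $z\mapsto([z,y_j])_j$. For either order of the two algebras, it is exact over every field, by Propositions 5.3 and 5.4. Now apply Lemma 5.5. ∎

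*Proof of Theorem B.* (a) The action of $\mathbf G_k$ factors through $S(\pi_k)$. Over any field, Proposition 4.2, (C1) and (T3) give
$$\dim\operatorname{End}'(M_k)=\sum_{\mu\in\pi_k}(\dim L(\mu))^2=\dim S(\pi_k).$$
The surjection of Proposition 5.3 is therefore injective on $S(\pi_k)$. Apply Lemma 5.5 to $0\to S(\pi_k)\to\mathcal E$.

(b) Define the thick cup by $c_r=e_0^{(r)}\mathrm{vac}\in M_2$. It lies in $\Lambda^r\otimes\Lambda^r$ in case (O), and in $\Lambda^{2r}\otimes\Lambda^0$ in case (Sp). Let the thick cap $c_r^*$ be the map $f_0^{(r)}$ from this weight space to $\mathbb 1$. By Theorem A, it suffices to express $e_0^{(r)}$ and $f_0^{(r)}$ in the required way on each weight space.

Let $\iota\colon M_k\to M_{k+2}$ insert two empty columns on the left. For $j\geq1$, the operator $f_j^{(a)}$ moves a column with $a$ particles into an empty left neighbour, with coefficient $1$. So on a given weight space, $\iota$ is undone by a monomial $u$ in these operators. They commute with $e_0$, whence
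$$e_0^{(r)}x=e_0^{(r)}u\iota x=u(c_r\otimes x).$$

Similarly, on the target weight space of $f_0^{(r)}$, the map $\iota$ is given by a monomial $u'$ in the $e_j^{(a)}$ with $j\ge1$. These commute with $f_0$, so $\iota f_0^{(r)}x=f_0^{(r)}u'x$. After removing the two empty columns, this reads $f_0^{(r)}x=(c_r^*\otimes1)u'x$. ∎

### 5.5. The symmetric dualities

Let $\mathrm{Sym}^a$ be the quantum symmetric powers of $V$, and put $M_k^{\mathrm{sym}}=(\bigoplus_a\mathrm{Sym}^a)^{\otimes k}$. We take from [ST, Sections 3, 4 and 6] the Chevalley generators $e_j,f_j$ of the dual quantum group on $M_k^{\mathrm{sym}}$, transported to our conventions as in Section 3.1. They have the following properties.

- They commute with $\mathbf U'$, and their matrix entries lie in $\mathcal A[1/[r]:r\ge1]$.
- For $j\ge1$, $e_j$ and $f_j$ are the type A rungs between columns $j$ and $j+1$.
- In case (O), $e_0$ merges a start dot $\mathbb 1\to\mathrm{Sym}^2$ into the first column. In case (Sp), it merges the legs of a cup into the first two columns. The operator $f_0$ is the mirror image.
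- The commutator $[e_i,f_j]$ vanishes for $i\ne j$. For $i=j$ it is a scalar on each weight space $\mathrm{Sym}^{a_1}\otimes\dots\otimes\mathrm{Sym}^{a_k}$.

Let $\mathcal I_k^{\mathrm{sym}}$ be generated by these operators and the weight projections. We say that the *symmetric duality holds over $\Bbbk$* if the operators specialize to $\Bbbk$ and the following is true. On every finite sum $Y$ of weight spaces, with projection $\varepsilon_Y$, the algebra $\varepsilon_Y\mathcal I_k^{\mathrm{sym}}\varepsilon_Y$ and the image of $\mathbf U'$ are each other's centralizer.

*Proof of Theorem C.* Suppose first that no $[r]$ vanishes in $\Bbbk$. Then every tensor product of exterior or symmetric powers is a $\mathbf U$-summand of a tensor power of $V$.

In the proof of Theorem B(b), only $c_1$ and $c_1^*$ are now needed, because quantum factorials are invertible. Consequently, all $\mathbf U'$-linear maps between tensor powers of $V$ are generated by $\mathbf U$-linear endomorphisms of tensor powers, together with a cup and a cap at the left boundary. The cup and cap are unique up to scalars, by (4.1). The $\mathbf U$-linear endomorphisms come from the Hecke algebra [DPS], so they are generated by symmetric merges and splits.

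It follows that every $\mathbf U'$-linear map between weight spaces of $M_k^{\mathrm{sym}}$ is a linear combination of composites of merges, splits, boundary cups and boundary caps. For large $k'$, all of these lie in $\mathcal I_{k'}^{\mathrm{sym}}$. Indeed, merges, splits and shifts into empty columns are divided powers of rungs. Cups and caps arise from $e_0$ and $f_0$ at empty boundary columns.

The commutator relations give the triangular spanning set used in Lemma 5.1. The proof of that lemma therefore shows that our map lies in $\mathcal I_k^{\mathrm{sym}}$. Hence
$$\varepsilon_Y\mathcal I_k^{\mathrm{sym}}\varepsilon_Y=\operatorname{End}'(Y).$$

Under our hypothesis, either $q$ is not a root of unity, or $q=\pm1$ in characteristic $0$. So the Weyl modules of each $\mathbf G_d$ are absolutely simple; see [APW] and [Lus, Chapter 33]. By Theorem A, the image of $\mathbf U'$ on $M_d$ is then semisimple. Since $Y$ is a summand of a sum of copies of some $M_d$, it is a semisimple $\mathbf U'$-module. The double centralizer theorem gives the other half of the duality.

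Conversely, let $\ell\ge2$ be minimal with $[\ell]=0$. Then the quantum binomials $\left[{\ell\atop a}\right]$ vanish for $0<a<\ell$.

In case (Sp), take $k=1$ and any even $n$. The dual algebra is spanned by weight projections, so the duality would make $\mathrm{Sym}^\ell$ a simple $\mathbf U'$-module. But the $\ell$th powers of the standard basis vectors span a proper nonzero $\mathbf U$-submodule.

In case (O), take $n=k=1$, and let $z$ span $V$. The operators are
$$e_0z^a=\tfrac1{[2]}z^{a+2},\qquad f_0z^a=\left[{a\atop2}\right]z^{a-2}.$$
If $\ell=2$, they do not specialize. If $\ell\ge3$, they preserve the span of $z^\ell,z^{\ell+2},\dots$. However, $\mathbf U'$ acts only through the parity of $a$. Its centralizer therefore contains a nonzero map $\mathrm{Sym}^\ell\to\mathrm{Sym}^{\ell-2}$, which does not preserve this span. ∎

### 5.6. Concluding remarks

**Remark 5.6.** Over a field, Theorem A identifies the image of $\mathbf U'$ with the endomorphism algebra of a tilting module. Its simple modules therefore correspond to the indecomposable tilting summands of $M_k$, and their dimensions are the multiplicities of these summands.

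Not every weight of $\pi_k$ need index such a summand. In case (O) with $n=k=2$ and $[2]=0$, the trivial module is not a summand of $S\otimes S$. The double centralizer property holds nonetheless.

**Remark 5.7.** Theorem C determines the parameters for which a symmetric duality holds in all ranks. We have not classified the individual pairs $(n,k)$ for which one survives when a quantum integer vanishes.

## References

[AR] A. M. Adamovich and G. L. Rybnikov, *Tilting modules for classical groups and Howe duality in positive characteristic*, Transform. Groups 1 (1996).

[APW] H. H. Andersen, P. Polo and K. Wen, *Representations of quantum algebras*, Invent. Math. 104 (1991).

[AST] H. H. Andersen, C. Stroppel and D. Tubbenhauer, *Cellular structures using $U_q$-tilting modules*, Pacific J. Math. 292 (2018).

[BK] J. Bae and J.-H. Kwon, *$q$-deformed Howe duality for orthosymplectic Lie superalgebras*, arXiv:2506.05959.

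[BS] H. Bao and J. Song, *Coordinate rings on symmetric spaces*, arXiv:2402.08258.

[BW1] H. Bao and W. Wang, *Canonical bases arising from quantum symmetric pairs*, Invent. Math. 213 (2018).

[BW2] H. Bao and W. Wang, *Canonical bases arising from quantum symmetric pairs of Kac–Moody type*, Compos. Math. 157 (2021).

[BM] E. Bodish and I. Motorin, *A Kohno–Drinfeld theorem for iquantum Weyl groups*, arXiv:2608.06473.

[BT1] E. Bodish and D. Tubbenhauer, *On a symplectic quantum Howe duality*, arXiv:2303.04264.

[BT2] E. Bodish and D. Tubbenhauer, *Orthogonal webs and semisimplification*, arXiv:2401.00704.

[CKM] S. Cautis, J. Kamnitzer and S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).

[Don] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993).

[Dot] S. Doty, *Presenting generalized $q$-Schur algebras*, Represent. Theory 7 (2003).

[DPS] J. Du, B. Parshall and L. Scott, *Quantum Weyl reciprocity and tilting modules*, Comm. Math. Phys. 195 (1998).

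[Ho] R. Howe, *Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond*, Israel Math. Conf. Proc. 8 (1995).

[Lus] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[SSS] H. Salmasian, A. Savage and Y. Shen, *Classifying submodules over monoidal categories*, arXiv:2603.18264.

[ST] A. Sartori and D. Tubbenhauer, *Webs and $q$-Howe dualities in types BCD*, Trans. Amer. Math. Soc. 371 (2019), arXiv:1701.02932.

[SSW] Y. Shen, L. Song and W. Wang, *Brauer webs of finite and affine type*, arXiv:2609.26498.

[Wa] H. Watanabe, *Integrable modules over quantum symmetric pair coideal subalgebras*, arXiv:2407.07280.

[We] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.
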